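\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\err}{\mathrm{Err}}
\newcommand{\ppad}{\ensuremath{\mathsf{PPAD}}}
\newcommand{\eol}{\textsc{End-of-Line}}
\newcommand{\clip}{\operatorname{clip}}
\newcommand{\proj}{\operatorname{Proj}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}{Claim}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem*{informal}{Theorems \ref{thm:lower} and \ref{thm:upper} (Informal)}

\title{The Optimal Rate of Joint No-Regret in Multi-Agent Bidding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study $T$ repeated second-price auctions with \textit{i.i.d.}\ items and $n$ bidders who have budget or return-on-investment constraints. Yang, Kumar, and Kroer showed that efficient pacing dynamics cannot keep every bidder's regret and constraint violation below $T/n^{\varepsilon}$, unless \ppad\ is easy. We show that, under the exponential time hypothesis for \ppad, the best polynomial-time guarantee on the largest regret or violation is $\Theta(T/\log T)$.

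The upper bound is unconditional, and it is attained by a pacing dynamic that meets every budget in expectation. The lower bound holds for arbitrary private-value bidding strategies. Assuming only that \ppad\ is hard, we also show that some bidder must lose a constant fraction of its hindsight optimum or break its constraint by a constant factor.
\end{abstract}

\section{Introduction}

Advertisers in online auctions usually leave their bidding to algorithms, which must respect a budget or a return-on-investment (ROI) target over a long sequence of auctions. One such algorithm in isolation can do well. Against \textit{i.i.d.}\ competition, a budgeted bidder who scales its values by an adaptive \textit{pacing multiplier} has regret $O(\sqrt T)$~\cite{BG,BLM}. In practice the competitors are algorithms too, and Gaitonde et al.~\cite{GLLLS} left open whether all of them can have vanishing regret at once.

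Yang, Kumar, and Kroer~\cite{YKK} recently proved a strong limitation. Suppose that \ppad-hard problems have no polynomial-time randomized algorithms, and let $T$ be polynomial in $n$. Then for every fixed $\varepsilon>0$, any efficient pacing dynamic leaves some bidder with expected regret or constraint violation $\Omega(T/n^{\varepsilon})$. Their proof pads a market of $s$ bidders, on which the bound is $\Omega(T/s^4)$. It does not decide whether the true rate is $\Omega(T)$, whether the loss is a noticeable part of what a bidder could have earned, or whether strategies other than pacing would help. We therefore ask:
\begin{quote}
\textit{What is the smallest regret that a polynomial-time dynamic can guarantee to all bidders simultaneously?}
\end{quote}

\subsection{Our Contributions}

\paragraph{The optimal rate.}
Call the larger of a bidder's regret and constraint violation its \textit{error}. We give matching bounds on the largest error, for both types of constraints.

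\begin{informal}
Let $n^{\Omega(1)}\le T\le 2^{o(n)}$. A polynomial-time pacing dynamic makes the expected largest error $O(T/\log T)$. Under the exponential time hypothesis for \ppad, every polynomial-time dynamic has largest error $\Omega(T/\log T)$ with probability at least $1/2$ on some instance.
\end{informal}

Thus the factor $n^{-\varepsilon}$ in~\cite{YKK} improves to $1/\log n$ for polynomial horizons, and it cannot be removed. Joint no-regret is achievable uniformly in $n$, though only at a logarithmic rate.

\paragraph{Constant relative loss, with arbitrary bids.}
Our lower bounds allow each bid to be any function of the bidder's own value that vanishes at zero, even one chosen centrally. Under the same assumption as~\cite{YKK}, Theorem~\ref{thm:relative} shows that some bidder loses a constant fraction of its hindsight optimum or overspends by a constant factor. The reason is that our hard markets with $s$ bidders force an error of $\Omega(T/s)$, which is the order of a bidder's entire value.

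\paragraph{What remains open.}
The exact rate concerns the largest realized error. The measure used in~\cite{YKK} takes expectations bidder by bidder, so a dynamic may sacrifice a few bidders at random. For that measure our upper bound is unchanged, and our self-contained lower bound is $\Omega(T/\log^2T)$. It rises to $T/(\log T\,(\log\log T)^{O(1)})$ under the PCP-for-\ppad\ conjecture, of which a proof has been announced~\cite{OAI}. We do not remove these last factors. Also, our dynamic is centralized, and it may miss ROI targets by $O(T/\log T)$.

\subsection{Related Work}

\paragraph{Hardness of pacing.}
Second-price pacing equilibria~\cite{CKSS} are \ppad-hard to compute~\cite{CKK}, even approximately~\cite{CL,Liu}, and so are their ROI counterparts~\cite{LT}. Passing a signal through the second price, as we do, is standard in these reductions. The closest work to ours is~\cite{YKK}. We take from it the dual decomposition of regret and the idea that a spread of competing bids forces a low-regret bidder to hold its multiplier steady. We replace its global extraction of an equilibrium by a local one. Our reserve-price gadget is in the spirit of the characterization of Vickrey equilibria in~\cite{BH}.

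\paragraph{Fine-grained complexity of \ppad.}
The exponential time hypothesis and the PCP conjecture for \ppad\ are due to Babichenko, Papadimitriou, and Rubinstein~\cite{BPR}. They note that Rubinstein's reduction to constant-accuracy circuits~\cite{Rub} has quasilinear size. We need linear size, and give a short proof based on the path embedding of~\cite{HPV,Rub}.

\paragraph{Positive results.}
Pacing dynamics converge under structural assumptions on the market~\cite{BG,AK}, and equilibria can be computed when there are constantly many buyers or goods~\cite{YWL,HYWL}. Our algorithm needs no such assumption. It uses the monotonicity of first-price pacing~\cite{CKP}, with random perturbations as in~\cite{BCI}, to isolate a few bidders.

\section{Preliminaries}
\label{sec:prelim}

\paragraph{Repeated auctions.}
We follow the model of~\cite{YKK}, with values scaled to $[0,1]$. In round $t\in[T]$, a value vector $(v_{1,t},\dots,v_{n,t})$ is drawn independently from a distribution $F$, and a second-price auction is held. Let $d_{i,t}$ be the highest bid among the opponents of $i$, and let $x_{i,t}\in[0,1]$ be the share of $i$. Then $i$ gains value $x_{i,t}v_{i,t}$ and pays $x_{i,t}d_{i,t}$. A \textit{utility maximizer} has a budget $T\rho_i$, and a \textit{value maximizer} has an ROI target $r_i>0$. Dropping subscripts, we define the following quantities in each round, where $\mu\geq0$.
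\begin{center}
\begin{tabular}{l|ccc}
 & reward $f$ & slack $\sigma$ & margin $g(\mu)$\\ \hline
utility maximizer & $x(v-d)$ & $\rho-xd$ & $v-(1+\mu)d$\\
value maximizer & $xv$ & $x(v-rd)$ & $(1+\mu)v-\mu rd$
\end{tabular}
\end{center}
This is the \textit{stochastic} setting. In the \textit{fluid} setting, every round auctions all of $F$, and per-round quantities are replaced by their averages over $F$.

\paragraph{Regret and violation.}
The benchmark $\opt_i$ is the largest total reward of a $0/1$ allocation with nonnegative total slack, against the realized competing bids. We write
\[
R_i=\opt_i-\sum_tf_{i,t},\qquad V_i=\Bigl(-\sum_t\sigma_{i,t}\Bigr)_+,\qquad \err_i=\max\{R_i,V_i\}.
\]

\paragraph{Dynamics.}
An instance lists $T$, the constraints, and a finitely supported $F$, all with rational data. Before each round, a \textit{dynamic} sees the instance and the whole history, and chooses bid functions $b_{i,t}:[0,1]\to[0,\infty)$ with $b_{i,t}(0)=0$. Bidder $i$ then bids $b_{i,t}(v_{i,t})$. The dynamic may randomize and may break ties in any way. It is a \textit{pacing} dynamic if all bid functions are linear. Polynomial time means polynomial in $n$, $T$, and the length of the instance. We treat sampling from an explicit rational distribution as exact, since random bits approximate it with exponentially small error.

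Both restrictions on bids are needed for a lower bound. Utility maximizers have zero error if a highest-value bidder bids its value and the others bid zero. They also have zero error if one bidder always bids $1$ and the others bid zero.

\paragraph{Complexity assumptions.}
An \eol\ instance consists of circuits $S,P:\{0,1\}^k\to\{0,1\}^k$ with $P(o)=o\neq S(o)$ for a given vertex $o$. A solution is a vertex $u$ with $P(S(u))\ne u$ or $S(P(u))\ne u\ne o$. The size $N$ counts the inputs, outputs, and fan-in-two gates. We use three assumptions.
\begin{enumerate}
\item[(H)] \eol\ has no polynomial-time randomized algorithm. This is the assumption of~\cite{YKK}.
\item[(ETH)] For some $\gamma_0>0$, no randomized algorithm solves \eol\ in time $O(2^{\gamma_0N})$.
\item[(PCP)] For some $\epsilon_0\in(0,1/10)$ and $\delta_0>0$, \eol\ reduces in polynomial time to a generalized circuit with $N(\log N)^{O(1)}$ gates, such that any assignment that $\epsilon_0$-satisfies all but a $\delta_0$ fraction of the gates yields a solution.
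\end{enumerate}
Generalized circuits have the usual constant, scaling, copy, sum, difference, comparison, and Boolean gates, with parameters in $[0,1]$. Assumption (PCP) is Conjecture~2 of~\cite{BPR}, announced as a theorem in~\cite{OAI}. We use it only where stated. Conjecture~1 of~\cite{BPR} has the exponent $\widetilde\Omega(N)$, so (ETH) is its sharp, randomized form.

\section{A General Regret Identity}
\label{sec:identity}

Both of our bounds start from the following form of the regret decomposition in~\cite{YKK}. Define a bidder's \textit{loss} in a round by $\ell(\mu)=g(\mu)_+-xg(\mu)\ge0$. It vanishes when the bidder wins the items of positive margin and loses those of negative margin.

\begin{lemma}
\label{lem:dual}
In every run, each bidder satisfies
\[
R_i\;\le\;\min_{\mu\ge0}\sum_t\bigl(\ell_{i,t}(\mu)+\mu\sigma_{i,t}\bigr)\;\le\;R_i+1.
\]
\end{lemma}

It is useful to note that $D(\mu):=f+\ell(\mu)+\mu\sigma$ does not depend on $x$. It equals $\mu\rho+g(\mu)_+$ for a utility maximizer and $g(\mu)_+$ for a value maximizer.

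\section{Impossibility of Beating $T/\log T$}
\label{sec:lower}

A \textit{horizon} is an eventually nondecreasing function $T(n)$, computable in time $T(n)^{O(1)}$, with $n^{\Omega(1)}\le T(n)\le2^{o(n)}$ and $T(n+1)\le T(n)^{O(1)}$. This includes all the polynomial horizons of~\cite{YKK}. The next two theorems hold for either type of bidder, in both the stochastic and the fluid setting.

\begin{theorem}
\label{thm:lower}
Assume (ETH). For every polynomial-time dynamic and every horizon there is $c>0$ such that, for infinitely many $n$, each of the following holds on some instance with $n$ bidders and $T=T(n)$.
\begin{enumerate}
\item[(a)] With probability at least $1/2$, we have $\max_i\err_i>cT/\log T$.
\item[(b)] Some bidder has $\max\{\E R_i,\E V_i\}>cT/\log^2T$.
\end{enumerate}
If also (PCP) holds and $T(n)\le2^{\sqrt n}$, the bound in (b) improves to $T/(\log T\,(\log\log T)^{O(1)})$.
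\end{theorem}

\begin{theorem}
\label{thm:relative}
Assume (H). There is an absolute constant $c>0$ with the following property. For every polynomial-time dynamic and every polynomially bounded horizon, there are instances with arbitrarily large $n$ on which, with probability at least $1/2$, some bidder has
\[
\sum_tf_{i,t}<(1-c)\,\opt_i
\]
or pays more than $1+c$ times what its constraint permits. If also (PCP) holds, there are instances with arbitrarily large $n$ on which $\sum_i\E\,\err_i>cT$.
\end{theorem}

We describe the two steps of the proof here. The details are in Appendix~\ref{app:lower}.

\paragraph{A linear-size circuit.}
Write $[z]=\min\{1,\max\{0,z\}\}$ for real $z$.

\begin{definition}
An \textit{affine circuit} has nodes $1,\dots,s$ and rational coefficients $a_i,w_{ij}$. It has \textit{width} $W\geq1$ if the graph of nonzero weights has in- and out-degrees at most $W$, and $|a_i|+\sum_j|w_{ij}|\le W$ for all $i$. An assignment $y\in[0,1]^s$ \textit{$\epsilon$-satisfies} node $i$ if $\bigl|y_i-[a_i+\sum_jw_{ij}y_j]\bigr|\le\epsilon$.
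\end{definition}

\begin{lemma}
\label{lem:eol}
There are constants $W,\epsilon>0$ such that \eol\ of size $N$ reduces in polynomial time to $\epsilon$-satisfying all nodes of an affine circuit with width $W$ and $O(N)$ nodes.
\end{lemma}

\paragraph{Low error implies satisfied nodes.}
Each node is played by a \textit{gate bidder}, whose payments are an affine function of its neighbors' bids. It also faces a ladder of reserve prices, and its constraint determines how far up the ladder it buys. The model has no reserve prices, so we create each one with a group of identical bidders who compete in pairs. Low error forces almost all of them to bid close to their common value.

\begin{lemma}
\label{lem:market}
For all $W,\epsilon>0$ there are $C,\delta>0$ such that the following holds. From an affine circuit of width $W$ with $s\ge C$ nodes, one can efficiently build a market with at most $Cs$ bidders, in which $r_i=1$, or in which each $\rho_i$ is $1$ or at most $C/s$. From a run of any dynamic for $T\ge s^3$ rounds, one can efficiently compute an assignment $y$. With probability at least $1-e^{-\delta s}$:
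\begin{enumerate}
\item[(a)] the number of nodes not $\epsilon$-satisfied by $y$ is at most $C\,|\{i:\err_i>\delta T/s\}|$;
\item[(b)] every bidder values all the items at $CT/s$ or less in total, and has $R_i\ge-CV_i-1$.
\end{enumerate}
This remains true after adding any number of bidders whose values are always zero.
\end{lemma}

A run of length $T=2^{\gamma N}$ is affordable under (ETH) when $\gamma$ is small. Then $s=O(\log T)$, which gives the rate in Theorem~\ref{thm:lower}.

\section{Achieving $T/\log T$}
\label{sec:upper}

In this section the two types of bidders may be mixed, and ties go to the smallest index.

\begin{theorem}
\label{thm:upper}
For every integer $K\ge3$ there is a pacing dynamic, with running time $2^{O(K)}$ times a polynomial, such that in both settings
\[
\E\max_i\err_i\le\frac{18T}{K}+O\bigl(K\sqrt{T\log(2n)}\bigr),
\]
and every utility maximizer pays at most $T\rho_i$ in expectation. In particular, $K=\Theta(\log T)$ gives polynomial time and $\E\max_i\err_i=O(T/\log T)$ whenever $n\le T^{O(1)}$.
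\end{theorem}

The dynamic draws a fresh profile of multipliers in each round from one fixed distribution. We now construct that distribution. The proofs, and three extensions, are in Appendix~\ref{app:upper}.

\paragraph{Certificates.}
Let $\varepsilon=1/K$. We may assume $0<\rho_i\le1$. A utility maximizer at \textit{level} $\alpha_i\in(0,1]$ bids $\alpha_iv_i$, and we set $B_i=\rho_i$ and $\mu_i(z)=1/z-1$. A value maximizer at level $\alpha_i>0$ bids $(1+\alpha_i)v_i/r_i$, and we set $B_i=\varepsilon$ and $\mu_i(z)=1/z$. For a random profile $\alpha$, independent of the item, define
\[
u_i=\E[x_iv_i],\quad \bar\sigma_i=\E\sigma_i,\quad
\Gamma_i(z)=\E\ell_i(\mu_i(z))+\mu_i(z)\bar\sigma_i,\quad
\Lambda_i(z)=\E\Bigl[\Bigl(\frac{\alpha_i}{z}-1\Bigr)x_iv_i\Bigr].
\]
Note that $\sum_iu_i\le1$. By Lemma~\ref{lem:dual}, a small $\Gamma_i(z)$ certifies low regret.

\begin{lemma}
\label{lem:overbid}
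If $\alpha_i\ge z>0$ almost surely, then $\Gamma_i(z)\le\Lambda_i(z)+\mu_i(z)\bar\sigma_i$.
\end{lemma}

Rounding a level upward is therefore charged only to the items that the bidder wins. These have total value at most one across all bidders.

\paragraph{Reducing to $K$ bidders.}
Let $\gamma=1+\varepsilon^2$. Given \textit{floors} $\phi_i$, the \textit{floor profile} is $\alpha_i^0=\phi_i\gamma^{J_i}$, where the $J_i$ are independent and uniform on $\{1,\dots,K\}$. Let $u_i^0$ be the value of $u_i$ under this profile. Start with $\phi_i=\gamma^{-K}$ for all $i$. While some bidder has $\gamma^K\phi_iu_i^0>B_i$, divide its floor by $\gamma$. At the end, let $\mathcal S$ be the set of bidders whose floor was lowered and who have $B_i/\phi_i>4\varepsilon$.

\begin{lemma}
\label{lem:floor}
The procedure takes polynomial time. It ends with $\phi_i\ge B_i/2$ for all $i$, with $\sum_{i\in\mathcal S}B_i/\phi_i\le4$, and with $|\mathcal S|\le K$. Consider any random profile with $\alpha_j\ge\alpha_j^0$ for all $j$, and a bidder with $\alpha_i=\alpha_i^0$. Then $\bar\sigma_i\ge0$ if $i$ is a utility maximizer, and $\bar\sigma_i\ge-\varepsilon$ otherwise. If moreover $i\notin\mathcal S$, then $\Gamma_i(\phi_i)\le18\varepsilon$.
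\end{lemma}

\paragraph{Few bits per bidder suffice.}
A uniform grid for the bidders in $\mathcal S$ would have $K^{\Omega(K)}$ points. Instead, we let the bidders share $O(K)$ bits of precision. A \textit{code} $\kappa$ consists of integers $m_i\ge0$, $q_i\ge1$, and $0\le p_i\le q_i$ for $i\in\mathcal S$, with $\sum_iq_i\le2K$. It is \textit{short} if $\sum_im_i\le9K$. Set $\bar z_i=\min\{1,K\rho_i\}$ for a utility maximizer and $\bar z_i=K+2$ for a value maximizer, and define
\[
\psi_i(\kappa)=\phi_i2^{m_i-1}(1+p_i/q_i),\qquad z_i(\kappa)=\min\{\bar z_i,\psi_i(\kappa)\}.
\]
The profile of $\kappa$ has $\alpha_i=\max\{\alpha_i^0,z_i(\kappa)\}$ for $i\in\mathcal S$, and $\alpha_i=\alpha_i^0$ otherwise. Codes are always drawn independently of the $J_i$.

\begin{lemma}
\label{lem:exist}
There are a distribution $\pi$ on short codes and a short code $\hat\kappa$ such that, under $\pi$, every $i\in\mathcal S$ satisfies
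\begin{equation}
\label{eq:lp}
\Gamma_i(z_i(\hat\kappa))\le9\varepsilon,\qquad
\bar\sigma_i\ge\begin{cases}0&\text{for a utility maximizer},\\-2\varepsilon&\text{for a value maximizer.}\end{cases}
\end{equation}
\end{lemma}

There are $2^{O(K)}$ short codes, and for fixed $\hat\kappa$ the constraints \eqref{eq:lp} are linear in $\pi$. The dynamic solves one linear program for each $\hat\kappa$ and plays a feasible $\pi$.

\appendix

\section{Missing Proof of Section~\ref{sec:identity}}

\begin{proof}[Proof of Lemma~\ref{lem:dual}]
The benchmark is a $0/1$ program with one constraint. It has a variable for each round, or for each round and atom of $F$ in the fluid setting. By duality, its linear relaxation has value $\min_\mu\sum_tD_t(\mu)$. An optimal vertex has at most one fractional variable. Rounding that variable in a direction that does not reduce the slack loses reward at most $1$. Hence $\opt_i\le\min_\mu\sum_tD_t(\mu)\le\opt_i+1$. Subtract $\sum_tf_{i,t}$.
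\end{proof}

\section{Missing Results and Proofs of Section~\ref{sec:lower}}
\label{app:lower}

\subsection{Proof of Lemma~\ref{lem:eol}}

Identify the vertices with $\{\pm1\}^k$ so that $o=(1,\dots,1)$. The circuit has two registers that hold vertices, and a point in a square that decides which register is written from the other. We take $\epsilon\le1/100$ and decrease it at the end.

\paragraph{Signals.}
A node is \textit{on} if its value is at least $1-\epsilon$, \textit{off} if it is at most $\epsilon$, and \textit{definite} in either case. For any $\epsilon\le1/8$, the nodes
\begin{equation}
\label{eq:bool}
[4(y+y'-\tfrac32)],\qquad[4(y+y'-\tfrac12)],\qquad[2(\tfrac34-y)],\qquad[2(y-\tfrac14)]
\end{equation}
compute $\wedge$, $\vee$, $\neg$, and copying on definite inputs. Moreover, $\wedge$ is off if one input is off, and $\vee$ is on if one input is on. We use binary trees for large fan-in and fan-out. The node $\langle y:l,h\rangle=[(y-l)/(h-l)]$ is off if $y\le l$ and on if $y\ge h$.

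\paragraph{Registers.}
Using rescaled nodes, we store $a,b\in[-1,1]^k$ and $w=(X,Y)\in Q=[-7,7]^2$. Let $\hat a,\hat b$ be the sign vectors of $a,b$. A register is \textit{clean} if all its entries have absolute value at least $3/4$. It is \textit{blank} if some entry has absolute value at most $1/4$. Define
\[
A_j^\pm=\langle\pm a_j:\tfrac14,\tfrac34\rangle,\qquad C_a=\bigwedge_j(A_j^+\vee A_j^-),
\]
define $B_j^\pm$ and $C_b$ likewise, and let $O=\bigwedge_jB_j^+$.

The \textit{target} of $b$ is $\hat a$ if $Y\ge1$, and $S(\hat a)$ if $Y\le-1$. The target of $a$ is $\hat b$ if $Y\ge1$, and $P(\hat b)$ if $Y\le-1$. From the signals $A_j^+$ and $\langle Y:-1,1\rangle$, a Boolean circuit of size $O(N)$ computes signals $\theta_j^b$. They encode the target of $b$ whenever $a$ is clean and $|Y|\ge1$. Define $\theta_j^a$ symmetrically. Let
\[
M_b=\bigwedge_j\bigl((\theta_j^b\wedge B_j^+)\vee(\neg\theta_j^b\wedge B_j^-)\bigr),
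\]
and define $M_a$ likewise. With $L_a=\langle X:1,2\rangle$, $L_b=\langle-X:1,2\rangle$, and clipping to $[-1,1]$, the register nodes compute
\begin{align*}
a_j&\approx\clip\bigl(2a_j+2(L_a\wedge\theta_j^a)-2(L_a\wedge\neg\theta_j^a)\bigr),\\
b_j&\approx\clip\bigl(2b_j+2(L_b\wedge\theta_j^b)-2(L_b\wedge\neg\theta_j^b)+2\langle X:5,6\rangle\bigr).
\end{align*}

Suppose that $y\in[-1,1]$ and $|y-\clip(2y+\beta)|<1/8$. If $\beta\ge-1/8$ then $y\notin(1/4,3/4)$, and if $\beta\ge9/8$ then $y\ge3/4$. Indeed, in each excluded case $\clip(2y+\beta)\ge y+1/8$. Applying this and its mirror image to each entry gives three facts.
\begin{enumerate}
\item[(M1)] Register $a$ is clean or blank if $X\le1$. Register $b$ is clean or blank if $-1\le X\le5$.
\item[(M2)] If $X\le1$, $|Y|\ge1$, and $a$ is clean, then $M_b$ is definite. It is on exactly when $b$ is clean and $\hat b$ equals its target, which is always so when $X\le-2$. The symmetric statement holds for $M_a$ when $-1\le X\le5$, with $X\ge2$ in place of $X\le-2$.
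\item[(M3)] The signal $O$ is definite if $X\ge5$, and on if $X\ge6$.
\end{enumerate}

\paragraph{The control point.}
Identify the plane with $\mathbb C$, and define three vector fields on $Q$:
\[
G_0(w)=8+\tfrac72\mathrm i-w,\qquad G_1=e^{2\pi\mathrm i[\|w\|_\infty-3]}G_0,\qquad G_2=e^{2\pi\mathrm i[Y-3]}G_0.
\]
Call $G_0$ and $G_1$ \textit{allowed} at $w$ if $X\le6$, and call $G_2$ allowed if $X\ge-1$.

An allowed field never satisfies $\proj_Q(w+G_l(w))=w$. None of the fields vanishes on $Q$, so only boundary points matter. For $G_0$ the equation holds only at $(7,7/2)$, and $G_1=G_0$ on the boundary. Where $X\ge-1$, the field $G_2$ differs from $G_0$ on the boundary only for $X=7$ and $3\le Y\le4$. On this segment its argument is $\arctan(7/2-Y)+2\pi(Y-3)$, which increases from $\arctan\frac12$ to $2\pi-\arctan\frac12$. It therefore never points along the outward normal. By compactness, there is an absolute $\eta_0>0$ such that
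\begin{equation}
\label{eq:nofix}
\|\proj_Q(w+G_l(w))-w\|_\infty\ge\eta_0\quad\text{whenever $G_l$ is allowed at $w$.}
\end{equation}

Define the flags
\[
\varphi=C_a\wedge(M_b\vee\langle-X:2,3\rangle),\quad
\psi=C_b\wedge(M_a\vee\langle X:2,3\rangle),\quad
\psi'=O\wedge(M_a\vee\langle X:2,3\rangle).
\]
With $\chi=[(X+1)/2]$, let
\begin{gather*}
G_L=G_0+\varphi(G_1-G_0),\qquad G_R=G_0+\psi(G_1-G_0)+\psi'(G_2-G_1),\\
G=(1-\chi)G_L+\chi G_R.
\end{gather*}
This is a fixed continuous function of $(w,\varphi,\psi,\psi')\in Q\times[0,1]^3$. Linear combinations of functions $[\text{affine}]$ are dense in the continuous functions on a cube~\cite{Cyb}. So a constant number of nodes can enforce $w=\proj_Q(w+G)$ up to an error of $\eta_0/2+O(\epsilon)$. The whole circuit has $O(N)$ nodes and constant width.

\paragraph{Soundness.}
Suppose that all nodes are $\epsilon$-satisfied and that neither $\hat a$ nor $\hat b$ is a solution. We show that $G$ is within $O(\epsilon)$ of an allowed field, which contradicts \eqref{eq:nofix} for small $\epsilon$.

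If $\|w\|_\infty\le3$, the three fields coincide. If $X\ge5$, then $G=G_0+\psi'(G_2-G_0)$, and (M3) gives the claim. So let $\|w\|_\infty>3$ and $X<5$. In particular, $|X|\le3$ implies $|Y|>3$.

For $X\le1$, the flag $\varphi$ is definite. It is off if $a$ is blank. If $a$ is clean, then $\varphi$ is on for $X\le-2$ and agrees with $M_b$ for $X\ge-2$, by (M2). In the same way $\psi$ and $\psi'$ are definite for $X\ge-1$, and $\psi'$ is on exactly when $\psi$ is on and $\hat b=o$. Thus, up to $O(\epsilon)$, we have $G_L\in\{G_0,G_1\}$ for $X\le1$ and $G_R\in\{G_0,G_1,G_2\}$ for $X\ge-1$.

It remains to check that $G_L$ and $G_R$ agree when $|X|\le1$. All flags are off there unless both registers are clean, so assume that they are. If $Y>3$, then $G_2=G_1$, and each of $\varphi,\psi$ is on exactly when $\hat a=\hat b$. If $Y<-3$, then $G_2=G_0$, so $G_R=G_0+(\psi-\psi')(G_1-G_0)$. Since neither vertex is a solution and $P(o)=o\ne S(o)$,
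\[
\hat b=S(\hat a)\iff\hat a=P(\hat b)\text{ and }\hat b\ne o.
\]
Hence $\varphi=\psi-\psi'+O(\epsilon)$, as required. \qed

\subsection{Proof of Lemma~\ref{lem:market}}

Insert a node computing $1-y_j$ on each edge of positive weight, and two such nodes in series on every other edge. This changes $s$ and $W$ by constant factors. An original node is $\epsilon$-satisfied if it and the nodes inserted on its incoming edges are $\epsilon/(2W+1)$-satisfied. We may therefore assume that node $i$ computes $[a_i-\sum_jw_{ij}y_j]$, with $w_{ij}\ge0$ and $w_{ii}=0$.

Let $H=100W^2$, and fix an integer $K\ge\max\{30,(4W+4)/\epsilon\}$. We then choose a small $\eta\le1/(48K)$, a large integer $M$, and a small $\zeta>0$, in this order. The constants in $O(\eta)$ depend only on $W$ and $K$. We write $o(1)$ for quantities that tend to zero with $\zeta$ when the other constants are fixed, and we absorb them into $O(\eta)$ when convenient.

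\paragraph{The market.}
Let $\tau=0$ for utility maximizers and $\tau=1$ for value maximizers. The \textit{net cost} of an item of value $v$ and price $d$ is $d-\tau v$. For $v\in\{1/2,1/8\}$ and $-2\le k\le K+2$, set
\[
\beta(\xi)=\tau+\frac{1+\xi}3,\qquad p_{k,v}=v\beta(k/K),\qquad
\omega_k=\begin{cases}H&k\in\{0,K\},\\1/K&\text{otherwise.}\end{cases}
\]
Note that $\beta(k/K)-\tau\in[0.3,0.7]$. Node $i$ has a gate bidder $i$. For each $(k,v)$ it also has a \textit{group} of $M$ \textit{reference bidders}, whose only positive value is $p_{k,v}$. We create the following weighted items, with all unlisted values zero.
\begin{itemize}
\item \textit{Edge items.} For each $j$ with $w_{ij}>0$, an item of weight $24w_{ij}$ is worth $1/2$ to $i$ and $1/8$ to $j$.
\item \textit{Rung $(k,v)$.} For each member of the group, an item is worth $p_{k,v}$ to that member and $v$ to $i$. These $M$ items share equally the weight $\omega_k/(2(p_{k,v}-\tau v))$, which lies in $[1/K,14H]$.
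\item \textit{Internal items.} For each pair of members of a group, an item is worth $p_{k,v}$ to both. These items share equally the weight $M$.
\end{itemize}
Buying both rungs of index $k$ at the prices $p_{k,v}$ has net cost $\omega_k$. Define
\[
B_i=H+a_i+(1-9\tau)\sum_jw_{ij}\in[H-8W,H+8W].
\]
Value maximizers have $r_i=1$ and one \textit{private item} each, which nobody else values. For gate bidder $i$ it has value $1/2$ and weight $2B_i$. For a reference bidder it has value $p_{k,v}$ and weight $1/M$.

Let $m_e$ be the weight of item $e$, let $Z=\sum_em_e=\Theta(s)$, and let $F(e)=m_e/Z$. Among utility maximizers, gate bidders have $\rho_i=B_i/Z$ and reference bidders have $\rho_i=1$.

\paragraph{Balanced runs.}
Represent a run by a measure $\nu$ on pairs $(t,e)$. In the fluid setting $\nu(t,e)=m_e/T$. In the stochastic setting $\nu(t,e)=Z/T$ if $e$ arrives in round $t$, and $\nu(t,e)=0$ otherwise. Thus $\nu$-integrals are totals over the run, multiplied by $Z/T$.

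Let $h=\eta^3/10$. A \textit{test} is the set of rounds in which at most two specified bids $b_{i,t}(v)$ lie in specified intervals. Here $v$ is a possible value of $i$, and the endpoints are among $0$, $\infty$, $p_{k,v'}\pm\eta$, and $p_{k,v'}-h$. The run is \textit{balanced} if
\[
\bigl|\nu(I\times\{e\})-m_e|I|/T\bigr|\le\zeta\qquad\text{for every test $I$, including $I=\{1,\dots,T\}$, and every item $e$.}
\]
Fluid runs are balanced. Bid functions are chosen before the item is drawn, so by Azuma's inequality a stochastic run is unbalanced with probability $O(s^3)\exp(-\zeta^2T/(2Z^2))=e^{-\Omega(s)}$. From now on the run is balanced, and $s$ is large enough that $Z/T\le\zeta$.

\paragraph{Dual variables.}
Let $\mu_i$ be the smallest minimizer in Lemma~\ref{lem:dual}. It is found by checking breakpoints. A bidder with $\rho_i=1$ has $\mu_i=0$. For every other bidder, $\int D(\mu)\,d\nu\ge c'\mu$ for a constant $c'>0$ independent of small $\zeta$, because of its budget or its private item. Also $\int D(0)\,d\nu\le\int v\,d\nu$, which is bounded by a constant. Hence all $\mu_i$ are bounded by a constant, and Lemma~\ref{lem:dual} gives $R_i\ge-\mu_iV_i-1$. This proves part (b).

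Let $\lambda_i=1+\mu_i$ if $\tau=0$, and $\lambda_i=\mu_i/(1+\mu_i)$ if $\tau=1$. Then
\[
0\le\bar\ell:=(v-\lambda_id)_+-x(v-\lambda_id)\le\ell(\mu_i).
\]
Call a bidder \textit{happy} if $\err_i\le\zeta T/Z$. Writing $\Sigma_i=\int\sigma\,d\nu$, Lemma~\ref{lem:dual} shows that a happy bidder has
\begin{equation}
\label{eq:happy}
\int\bar\ell\,d\nu=o(1),\qquad\mu_i\Sigma_i\le2\zeta,\qquad\Sigma_i\ge-\zeta.
\end{equation}
For a gate bidder, define $\xi_i\in(-1,\infty]$ by $\beta(\xi_i)=1/\lambda_i$. The assignment is $y_i=[\xi_i]$. A node is \textit{sound} if its gate bidder and all its reference bidders are happy.

\begin{claim}
\label{clm:ref}
If all members of a group with value $p$ are happy, then a uniformly random member in a uniformly random round bids within $\eta$ of $p$ with probability at least $1-\eta$.
\end{claim}

\begin{proof}
Let $b,b'$ be the bids of two distinct random members in a random round. Conditioning on the round and using Jensen's inequality, every interval $J$ satisfies
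\begin{equation}
\label{eq:pair}
\Pr[b\in J]^2\le\Pr[b,b'\in J]+1/M.
\end{equation}
Members have $\lambda\le1$, so $\bar\ell\ge(1-x)(p-d)_+$. If both bids on an internal item are below $p-h$, the two values of $\bar\ell$ sum to at least $h$. By \eqref{eq:happy} and balance, $\Pr[b,b'<p-h]=o(1)$. Thus $\Pr[b<p-h]\le M^{-1/2}+o(1)$.

Each member has surplus $\int x(v-d)\,d\nu\ge-\zeta$. This is the ROI constraint if $\tau=1$, and it follows from $\opt\ge0$ if $\tau=0$. The group's surplus on rung and private items is at most $14H+1+o(1)$. On an internal item it is at most
\[
p-\min\{b,b'\}\le h+\mathbf 1[b<p-h]+\mathbf 1[b'<p-h]-\eta\,\mathbf 1[b,b'>p+\eta].
\]
Integrate, use balance, and divide by the internal weight $M$. For large $M$ this gives
\[
\eta\Pr[b,b'>p+\eta]\le h+2M^{-1/2}+(14H+1)/M+o(1)\le\eta^3/5.
\]
By \eqref{eq:pair}, $\Pr[b>p+\eta]\le\eta/2$. We also have $\Pr[b<p-h]\le\eta/2$.
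\end{proof}

At a sound node, call an arrival of rung $(k,v)$ \textit{regular} if its reference bid is within $\eta$ of $p_{k,v}$. By Claim~\ref{clm:ref} and balance, irregular arrivals have measure $O(\eta)$. Consecutive prices $p_{k,v}$ differ by at least $1/(24K)$. So on a regular arrival, $v-\lambda_id\ge1/(96K)$ if $K\xi_i\ge k+1$, and $v-\lambda_id\le-1/(96K)$ if $K\xi_i\le k-1$. By \eqref{eq:happy}:
\begin{equation}
\label{eq:ladder}
\text{up to measure $O(\eta)$, bidder $i$ wins all rungs $k\le K\xi_i-1$ and no rung $k\ge K\xi_i+1$.}
\end{equation}
Moreover, $\lambda_ixd\le xv+\bar\ell$. If $\xi_i\le2$, then $1/\lambda_i\le2$, and hence
\begin{equation}
\label{eq:pay}
\text{on any set of arrivals, $i$ pays at most twice the value it receives there, plus $o(1)$.}
\end{equation}
Let $N_i$ be the $\nu$-integral of the net cost that $i$ incurs on non-private items.

\begin{claim}
\label{clm:gate}
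If node $i$ is sound, then $-1/K<\xi_i<1+1/K$ and $N_i=B_i+o(1)$. Moreover, for each $v\in\{1/2,1/8\}$, the bid $b_{i,t}(v)$ lies in a window $[p_{k^-,v}-\eta,\,p_{k^+,v}+\eta]$ in all but an $O(\eta)$ fraction of the rounds. Every point of this window is within $v/K+\eta$ of $v\beta(y_i)$.
\end{claim}

\begin{proof}
On a private item $\bar\ell=(1-x)v$, so a happy value maximizer collects $B_i+o(1)$ there. For both types, therefore, $\Sigma_i=B_i-N_i+o(1)$. By \eqref{eq:happy}, $N_i\le B_i+o(1)$. If $\xi_i\le1+1/K$, then $\mu_i\ge3/7$, and \eqref{eq:happy} also gives $N_i\ge B_i-o(1)$.

The edge items that involve $i$ have total weight at most $48W^2$, and $92W^2\le B_i\le108W^2$. If $\xi_i\ge1+1/K$, then $i$ wins rungs $0$ and $K$ by \eqref{eq:ladder}. This gives $N_i\ge2H-24W^2-O(\eta)$, which is too large. If $\xi_i\le-1/K$, then \eqref{eq:ladder} and \eqref{eq:pay} give $N_i\le48W^2+2/K+O(\eta)$, which is too small. This proves the first statement.

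Take $k^-=\lfloor K\xi_i\rfloor-1\ge-2$ and $k^+=\lceil K\xi_i\rceil+1\le K+2$. A bid below the window loses every regular arrival of rung $(k^-,v)$. A bid above the window wins every regular arrival of rung $(k^+,v)$. By \eqref{eq:ladder}, the arrivals where either happens have measure $O(\eta)$. Rungs have weight at least $1/K$, so by balance such bids occur in an $O(\eta)$ fraction of the rounds. Finally, $|k^\pm/K-y_i|\le3/K$.
\end{proof}

\paragraph{Checking a node.}
Suppose that node $i$ and all its in- and out-neighbors are sound. By Claim~\ref{clm:gate} and balance, both bids on an edge item involving $i$ lie in their windows, except on measure $O(\eta)$. The exceptions contribute $O(\eta)$ to $N_i$, by \eqref{eq:pay}.

Every window for the value $1/2$ lies above every window for the value $1/8$. So outside the exceptions, $i$ loses the items of its outgoing edges. It wins the item of an incoming edge from $j$ at a price within $1/(6K)$ of $\beta(y_j)/8$. The net cost of the edge items is therefore within $4W/K+O(\eta)$ of $\sum_jw_{ij}(y_j+1-9\tau)$. Put $y_i^*=a_i-\sum_jw_{ij}y_j$. Since $N_i=B_i+o(1)$, the net cost of the rungs is within $4W/K+O(\eta)$ of $H+y_i^*$.

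By \eqref{eq:ladder} and \eqref{eq:pay}, that cost is at least $H+y_i-2/K-O(\eta)$ if $y_i\ge1/K$. It is at most $H+y_i+3/K+O(\eta)$ if $y_i\le1-1/K$. For small $\eta$, these two bounds give
\[
\bigl|y_i-[y_i^*]\bigr|\le(4W+4)/K\le\epsilon.
\]
Each unhappy bidder thus spoils at most $2W+1$ nodes, which proves part (a). Bidders with zero values always bid zero, have zero error, and do not affect the argument. \qed

\subsection{Proofs of Theorems~\ref{thm:lower} and~\ref{thm:relative}}

We first record that (PCP) carries over to affine circuits. Suppose that the generalized circuit has $m$ gates. At most $\delta_0m/2$ nodes are read more than $4/\delta_0$ times. Fix these nodes, and all inputs that no gate computes, to the constant $0$. Each remaining gate is enforced by one $\epsilon_0$-satisfied affine node. Arithmetic gates are already of this form, Boolean gates use \eqref{eq:bool}, and comparisons use $[1/2+(y'-y)/(2\epsilon_0)]$. The result has constant width and $s\le3m$ nodes. Any assignment that $\epsilon_0$-satisfies all but $\delta_0s/6$ of them solves the \eol\ instance.

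\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Given an \eol\ instance of large size $N$, apply Lemmas~\ref{lem:eol} and~\ref{lem:market}, with $s=\Theta(N)$. Fix a small $\gamma>0$, and let $n$ be the least integer with $T(n)\ge2^{\gamma N}$. Then $T\le2^{O(\gamma N)}$, $n\le T^{O(1)}$, and $n=\omega(N)$. Pad the market to $n$ bidders with zero-value bidders. Simulating the dynamic and computing $y$ take time $2^{O(\gamma N)}$, which is $O(2^{\gamma_0N})$ if $\gamma$ is small enough. Solutions can be verified, so a constant success probability contradicts (ETH).

We have $s=O(\log T)$. If (a) fails for a small enough $c$ and all large $n$, then with probability at least $1/2$ every bidder has $\err_i\le\delta T/s$. By Lemma~\ref{lem:market}(a), $y$ then satisfies every node with probability at least $1/2-o(1)$. This is a contradiction.

Now suppose that $\max\{\E R_i,\E V_i\}\le\theta$ for all $i$. Lemma~\ref{lem:market}(b) and the trivial bound $R_i\ge-T$ give
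\[
\E\,\err_i\le\E(R_i)_++\E V_i\le(C+2)\theta+1+Te^{-\delta s}.
\]
By Markov's inequality and Lemma~\ref{lem:market}(a), the expected number of unsatisfied nodes is
\begin{equation}
\label{eq:count}
O(s^2\theta/T)+o(1).
\end{equation}
For $\theta=cT/\log^2T$ with small $c$, this is below $1/2$, which proves (b). We may take the same $n$ in (a) and (b), since the simulation succeeds whenever either one fails at $n$.

Under (PCP), use the robust circuit above, which has $s\le\log T\,(\log\log T)^{O(1)}$ nodes. The condition $T(n)\le2^{\sqrt n}$ ensures $n\ge Cs$. If $\theta\le cT/s$ for a small $c$, then \eqref{eq:count} is below $\delta_0s/12$, and we again succeed with probability at least $1/2$.
\end{proof}

If (ETH) is weakened to the exponent $\widetilde\Omega(N)$ and $T(n)\le2^{\sqrt n}$, the same proof works with $\log T=N/(\log N)^{O(1)}$. The bounds then lose only a factor $(\log\log T)^{O(1)}$.

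\begin{proof}[Proof of Theorem~\ref{thm:relative}]
Use the same reduction, with the least $n\ge Cs$ such that $T(n)\ge s^3$. It now runs in polynomial time. Let $c\le\delta/C$. It suffices to show that, on the event of Lemma~\ref{lem:market}, a bidder with $\err_i>\delta T/s$ fails one of the two relative guarantees.

If $R_i>\delta T/s$, then $R_i>c\,\opt_i$, because $\opt_i\le CT/s$. Suppose that $V_i>\delta T/s$. A value maximizer, or a bidder with $\rho_i\le C/s$, is permitted to pay at most $CT/s$, so it overspends by a factor greater than $1+c$. A bidder with $\rho_i=1$ has reward at most $-V_i$, so $R_i\ge V_i$ and the first case applies.

For the last statement, use the robust circuit. If $\sum_i\E\,\err_i\le cT$, the expected number of unsatisfied nodes is at most $Ccs/\delta+o(1)$. For a small absolute $c$ this is below $\delta_0s/12$, contradicting (H).
\end{proof}

Under (H) alone, taking $n$ to be a large power of $s$ in \eqref{eq:count} recovers the bound $\Omega(T/n^\varepsilon)$ of~\cite{YKK}, now for arbitrary bids.

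\section{Missing Results and Proofs of Section~\ref{sec:upper}}
\label{app:upper}

\subsection{Proof of Lemma~\ref{lem:overbid}}

For both types, $z\,g(\mu_i(z))$ is the bid at level $z$ minus $d$, times a factor that is $1$ or $r_i$. If $i$ loses at level $\alpha_i\ge z$, this margin is nonpositive, so the loss is zero. If $i$ wins, then $d$ is at most its bid, so $g(\mu_i(z))\ge-(\alpha_i/z-1)v_i$. Thus $\ell_i(\mu_i(z))\le(\alpha_i/z-1)x_iv_i$ in both cases. Take expectations. \qed

\subsection{Proof of Lemma~\ref{lem:floor}}

We use $\gamma^K\le1+2\varepsilon$ and $\gamma^{K+1}\le2$. Lowering $\phi_i$ changes the law of $\alpha_i^0$ by $\varepsilon$ in total variation. So just after such a step,
\[
\phi_i\ge B_i/2\qquad\text{and}\qquad u_i^0\ge\frac{B_i}{2\phi_i}-\varepsilon.
\]
Lowering other floors can only increase $u_i^0$. Both inequalities therefore hold at the end for every lowered bidder. The remaining bidders have $\phi_i\ge1/2\geq B_i/2$.

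Each bidder is lowered $O(K^2\log(2/B_i))$ times. On each atom of $F$ the bids are independent and take at most $K$ values each. Hence the law of $d_i$, the winning probabilities, and all expectations that we need are computable in polynomial time.

For $i\in\mathcal S$ we get $u_i^0\ge B_i/(4\phi_i)>\varepsilon$. Since $\sum_iu_i^0\le1$, the two bounds on $\mathcal S$ follow.

Now take a profile as in the statement. Raising other bids cannot help $i$ win, so $u_i\le u_i^0$ and
\[
\E[\alpha_ix_iv_i]\le\gamma^K\phi_iu_i^0\le B_i.
\]
A winner pays at most its bid, which gives the bounds on $\bar\sigma_i$.

Finally, let $i\notin\mathcal S$. We have $\Lambda_i(\phi_i)\le2\varepsilon$, and we bound $\mu_i(\phi_i)\bar\sigma_i$ in three cases.
\begin{itemize}
\item For a utility maximizer that was never lowered, it is at most $\gamma^K-1\le2\varepsilon$.
\item For a lowered utility maximizer, it is at most $\rho_i/\phi_i\le4\varepsilon$.
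\item A value maximizer has $\phi_i\ge1/4$, so it is at most $u_i/\phi_i\le\varepsilon/\phi_i^2\le16\varepsilon$.
\end{itemize}
Lemma~\ref{lem:overbid} completes the proof. \qed

\subsection{Proof of Lemma~\ref{lem:exist}}

Assume that $\mathcal S$ is nonempty. All indices below range over $\mathcal S$, and $\phi_i<\bar z_i$ for each of them. For any prescribed $q_i$, a number $\theta_i\ge\phi_i/2$ can be rounded up or down to a value $\psi_i$, changing it by a factor of at most $1+1/q_i$.

\paragraph{Mixtures with small loss.}
Let $\Theta=\prod_i[\phi_i/2,\bar z_i]$. For $\theta\in\Theta$, put $z_i=\max\{\theta_i,\phi_i\}$. Let $\mathcal C$ be the finite set of codes with $\psi_i\le2\bar z_i$ for all $i$. Let $\Pi(\theta)$ consist of the distributions $\pi$ on $\mathcal C$ such that
\[
\theta_i\le\psi_i(\kappa)\le2\theta_i\ \text{ on the support of $\pi$},\qquad\Lambda_i(z_i)\le3\varepsilon\qquad\text{for all }i.
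\]
On this support $\alpha_i\ge z_i$. The sets $\Pi(\theta)$ are convex, and the correspondence has a closed graph.

We claim that $\Pi(\theta)$ is nonempty. Given a probability vector $(\omega_i)$, set $q_i=\max\{1,\lceil K\omega_i\rceil\}$, so that $\sum_iq_i\le2K$. Round each $\theta_i$ up. The resulting code has $\alpha_i/z_i-1\le2\varepsilon+1/q_i$, and hence
\[
\sum_i\omega_i\Lambda_i(z_i)\le\sum_i\bigl(2\varepsilon+\omega_i/q_i\bigr)u_i\le3\varepsilon.
\]
Each $\Lambda_i(z_i)$ is linear in $\pi$, so the claim follows from the minimax theorem.

\paragraph{A fixed point.}
Let $h_i=\bar\sigma_i$ for a utility maximizer, and $h_i=\bar\sigma_i-\varepsilon(z_i-2)$ for a value maximizer. By Kakutani's theorem there is a pair $(\theta,\pi)$ with $\pi\in\Pi(\theta)$ and $\theta=\proj_\Theta(\theta+h)$.

If $\theta_i=\phi_i/2$, then $\psi_i\le\phi_i$ on the support, so $\alpha_i=\alpha_i^0$. Lemma~\ref{lem:floor} and $\phi_i\le1$ then give $h_i\ge0$. If a value maximizer has $\theta_i=K+2$, then $h_i\le u_i-1\le0$. Consequently:
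\begin{itemize}
\item a utility maximizer has $\bar\sigma_i\ge0$, with equality unless $z_i=\bar z_i$;
\item a value maximizer has $\bar\sigma_i=\varepsilon(z_i-2)\ge-2\varepsilon$, and so $z_i\le2+Ku_i$.
\end{itemize}

\paragraph{The codes are short.}
For a utility maximizer, $\log_2(z_i/\phi_i)\le z_i/\phi_i\le KB_i/\phi_i$. For a value maximizer, $\log_2(z_i/\phi_i)\le1/\phi_i+z_i\le KB_i/\phi_i+2+Ku_i$. By Lemma~\ref{lem:floor},
\[
\sum_i\log_2(z_i/\phi_i)\le4K+2K+K=7K.
\]
A code with $\psi_i\le2z_i$ for all $i$ has $m_i\le2+\log_2(z_i/\phi_i)$, so it is short. This covers the support of $\pi$.

\paragraph{Rounding the certificate.}
Take $q_i=\max\{1,\lceil Ku_i\rceil\}$, with $u_i$ computed under $\pi$. Define $\hat\kappa$ by rounding $z_i$ down if $z_i<\bar z_i$, and up otherwise. This is a short code. The number $\hat z_i=z_i(\hat\kappa)$ satisfies $\hat z_i\le z_i\le(1+1/q_i)\hat z_i$, and $\hat z_i=\bar z_i$ if $z_i=\bar z_i$. Therefore
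\[
\Lambda_i(\hat z_i)=\frac{z_i}{\hat z_i}\Lambda_i(z_i)+\Bigl(\frac{z_i}{\hat z_i}-1\Bigr)u_i\le6\varepsilon+\varepsilon.
\]
For a utility maximizer, $\mu_i(\hat z_i)\bar\sigma_i$ is zero or at most $(1/\bar z_i-1)\rho_i\le\varepsilon$. For a value maximizer it is at most $\varepsilon z_i/\hat z_i\le2\varepsilon$. Lemma~\ref{lem:overbid} gives $\Gamma_i(\hat z_i)\le9\varepsilon$. \qed

\subsection{Proof of Theorem~\ref{thm:upper}}

A short code is a list of $3|\mathcal S|$ nonnegative integers with sum at most $13K$. With $k=\min\{n,K\}$, the number of short codes is at most
\begin{equation}
\label{eq:codes}
\binom{13K+3k}{3k}\le(2K/k)^{O(k)}\le2^{O(K)}.
\end{equation}
The coefficients of \eqref{eq:lp} are computed as in Lemma~\ref{lem:floor}. So we find a feasible pair $(\pi,\hat\kappa)$ within the stated time. In each round, draw a code from $\pi$ and fresh variables $J_i$, and play the resulting profile.

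Let $\hat z_i=z_i(\hat\kappa)$ for $i\in\mathcal S$, and $\hat z_i=\phi_i$ otherwise. By Lemma~\ref{lem:floor} and \eqref{eq:lp}, every bidder has $\Gamma_i(\hat z_i)\le18\varepsilon$ and $\bar\sigma_i\ge-2\varepsilon$, and utility maximizers have $\bar\sigma_i\ge0$. Write $\mu_i=\mu_i(\hat z_i)$. By Lemma~\ref{lem:dual},
\[
R_i\le\sum_t\bigl(D_{i,t}(\mu_i)-f_{i,t}\bigr).
\]
The summands are \textit{i.i.d.}\ with mean $\Gamma_i(\hat z_i)$. Since $\hat z_i\ge B_i/4$, we have $\mu_i\rho_i\le4$ for a utility maximizer and $\mu_i\le4K$ for a value maximizer. The summands are thus $O(K)$ in absolute value. So are the slacks $\sigma_{i,t}$, which are \textit{i.i.d.}\ with mean $\bar\sigma_i$. Hoeffding's bound for the maximum of these $2n$ sums proves the theorem. \qed

\subsection{Extensions}

Unless stated otherwise, we take $K=\Theta(\log T)$ and $n\le T^{O(1)}$.

\paragraph{Hard budgets.}
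Suppose that all bidders are utility maximizers with $T\rho_i\ge\log^4T$. Run the dynamic with budgets $(1-\varepsilon)\rho_i$, and stop all bidding once some remaining budget falls below $1$. No budget is ever exceeded. By the multiplicative Chernoff bound, bidding stops with probability $T^{-\omega(1)}$. Shrinking the budgets adds $\mu_i\varepsilon\rho_iT=O(\varepsilon T)$ to the dual bound, so the regret remains $O(T/\log T)$.

\paragraph{Unknown distribution.}
Suppose that $F$ is unknown, past values are observed, and $T\ge n\log^7T$. Raise all $\rho_i$ to at least $1/T$, which adds at most $1$ to each violation. Play level $0$ for $\lceil T/K^2\rceil$ rounds, and then run the dynamic computed for the empirical distribution. The first phase violates no constraint and adds $O(T/K)$ to the dual bound.

Each level and each certificate lies in a set of size $(\log T)^{O(1)}$ that does not depend on $F$. By Hoeffding's inequality and a union bound over all profiles and certificates, the expected largest estimation error in $\Gamma_i$ and $\bar\sigma_i$ is $O(K^2\sqrt{n\log\log T/T})=O(1/K)$. Hence $\E\max_i\err_i=O(T/\log T)$ still holds.

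\paragraph{Very long horizons.}
If $n\le\log T$, then by \eqref{eq:codes} the choice $K=\lceil nT^{1/(5n)}\rceil+2$ takes polynomial time. It gives error $O(T^{1-1/(5n)}/n)$, which is $o(T/\log T)$ when $n=o(\log T)$. So Theorem~\ref{thm:lower} does not extend to horizons $T=2^{\omega(n)}$.

\end{document}
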